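\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{assumption}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
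\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\age}{age}

\title[Symplectic instanton homology for all simple groups]{Equivariant symplectic instanton homology for all compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact, simply connected, simple Lie group $G$ and every closed oriented 3-manifold, we construct a Lagrangian Floer complex from the extended moduli space of flat $G$-connections on a Heegaard surface. It is an $A_\infty$-module over the Morse complex of the adjoint group, and we prove that the homotopy type of this module is a topological invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A Heegaard splitting $Y=H_0\cup_\Sigma H_1$ determines two Lagrangians in the moduli space of flat $G$-connections on $\Sigma$. The Atiyah--Floer conjecture \cite{Ati} predicts that their Floer homology is the instanton homology of $Y$. The moduli space is singular, but Jeffrey \cite{Jef} and Huebschmann \cite{Hue} showed that it is the symplectic quotient of a smooth noncompact manifold $N$, the extended moduli space. The natural symplectic side of the conjecture is therefore an equivariant Floer homology in $N$.

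For $G=SU(2)$, Manolescu and Woodward \cite{MW} defined the non-equivariant Floer homology in $N$, which they called symplectic instanton homology, and proved that it is an invariant of $Y$. Equivariant versions were proposed by Daemi and Fukaya \cite{DF} and constructed by Cazassus \cite{Caz22}, who left independence of the splitting as a conjecture. Cazassus later showed \cite{Caz24} that a compact group action makes a Floer complex into an $A_\infty$-module over the Morse complex of the group. Such a module is the input for the Borel, co-Borel and Tate constructions, as in Miller Eismeier's equivariant instanton homology \cite{Mil}; see \cite{HLS} for an earlier approach. The hypotheses of \cite{Caz24} exclude $N$, which is neither aspherical nor convex.

Much less is available for other groups. For $SU(N)$ one can avoid reducible connections by using bundles of coprime rank and degree. This gives non-equivariant theories, both in gauge theory \cite{KM,DIS} and in symplectic geometry \cite{WW}, but the device is special to type $A$. Bai \cite{Bai} studied equivariant intersections in $N$ in higher rank and related them to generalized Casson invariants. To our knowledge, no Floer homology of instanton type has been defined for closed 3-manifolds when $G$ is not of type $A$, and no equivariant one when $G$ has rank greater than one.

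In this paper we construct such a theory for all $G$ and all $Y$.

\subsection{Statement of results}

Let $G$ be a compact, simply connected, simple Lie group, of rank $r$ and dual Coxeter number $\hv$, and let $\Gb=G/Z(G)$. We work over $\ff$, and write $CM_*(\Gb)$ for the $A_\infty$-algebra of \cite{Caz24}. All 3-manifolds are closed, connected and oriented.

\begin{theo}\label{th:main}
There is an integer $g_0=g_0(G)$ such that, for every 3-manifold $Y$ with a Heegaard splitting of genus at least $g_0$:
\begin{itemize}
\item the Lagrangians $\Hom(\pi_1H_0,G)$ and $\Hom(\pi_1H_1,G)$ have a well-defined Floer complex $CSI(Y;G)$, which is finite-dimensional and relatively $\zz/4\hv$-graded,
\item $CSI(Y;G)$ is an $A_\infty$-module over $CM_*(\Gb)$,
\item up to $A_\infty$-homotopy equivalence, this module is independent of the splitting and of the perturbations.
\end{itemize}
\end{theo}

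Every 3-manifold has splittings of large genus. Hence the homology $HSI(Y;G)$ is a topological invariant, and so are the Borel, co-Borel and Tate groups of the module. No assumption is made on the homology of $Y$. This provides a symplectic side of the Atiyah--Floer conjecture for each $G$, including the exceptional groups.

\begin{theo}\label{th:properties}
The groups $HSI(Y;G)$ have the following properties.
\begin{enumerate}[(a)]
\item $HSI(Y\#Y';G)\cong HSI(Y;G)\otimes HSI(Y';G)$.
\item The Euler characteristic is $\pm|H_1(Y;\zz)|^{r}$ if $b_1(Y)=0$, and zero otherwise.
\item If $\Hom(\pi_1Y,G)$ is a manifold whose tangent spaces are the spaces of 1-cocycles, then
\[
\dim HSI(Y;G)\leq \dim H_*(\Hom(\pi_1Y,G);\ff).
\]
\end{enumerate}
\end{theo}

\begin{remark}
The construction uses a K\"ahler form on a compactification of $\Gb_\cc$, which we fix once for each $G$ in Section~\ref{ssec:wonderful}. We do not study the dependence on this universal choice, and we do not compare the invariants with gauge theory.
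\end{remark}

\subsection{Informal outline}

The difficulty is that holomorphic strips can leave every compact subset of $N$. For $SU(2)$, Manolescu and Woodward add a smooth divisor by a symplectic cut, and control the bubbles through an explicit description of the spheres of Chern number zero.

In higher rank the analogous space is a non-abelian cut \cite{Woo,MT}, which we write as
\[
Z=(N\times X)/\!\!/\Gb,
\]
with $X$ the wonderful compactification of $\Gb_\cc$. Three new problems appear. The boundary is a union of $r$ divisors $D_i$ with normal crossings. Outside type $A$, the space $Z$ is only an orbifold. Finally, the Lagrangian correspondences that change the genus run through both the divisors and the orbifold points.

We deal with these problems without describing any bubble. The cut depends on parameters $\varepsilon_1,\ldots,\varepsilon_r$, and
\[
c_1(Z)=2\hv[\omega]+\sum_i(1-\varepsilon_i)[D_i].
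\]
Suppose that strips disjoint from the divisors converge to a strip $v$, losing area $A>0$ at a point where $v$ meets $D_i$ to order $m_i\geq0$. The Chern number lost is
\[
2\hv A+\sum_i(\varepsilon_i-1)m_i,
\]
so we want all $\varepsilon_i>1$. On the other hand, the cut has to stay in the region where $N$ is symplectic. This amounts to $\sum_i\varepsilon_i(\alpha_i,\theta)<2$, where the $\alpha_i$ are the simple roots and $\theta$ is the highest root.

The key observation is that $\sum_i(\alpha_i,\theta)=1$ for every root system not of type $A$. Thus the two requirements are compatible in all the cases where orbifold points can occur, and those points impose many conditions once the genus is large. In type $A$ one parameter must be slightly less than $1$. There $Z$ is smooth, and the tangency conditions on $v$ make up for the deficit.

The same count applies on a seam. Invariance under stabilization then follows by counting strips with one vertical seam, a variant of the map of Lekili and Lipyanskiy \cite{LL}. The seam condition is $\Gb$-invariant, so this map extends to a morphism of $A_\infty$-modules.

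\section{The ambient spaces}

Let $T\subset G$ be a maximal torus, with image $\Tb\subset\Gb$. We normalize the roots so that $\mathrm{Ad}(\exp\xi)$ has eigenvalues $e^{2\pi i\alpha(\xi)}$, and identify $\g$ with $\g^*$ by the invariant inner product with $(\theta,\theta)=2$. Write the sum of the positive roots as
\[
2\rho=\sum_{i=1}^r n_i\alpha_i,\qquad n_i\in\zz,
\]
and recall that $(\rho,\theta)=\hv-1$. In type $A$ we take $\alpha_1$ to be an end of the Dynkin diagram, so that $\hv=N$ and $n_1=N-1$ for $SU(N)$. By the curvature of a line bundle we mean its first Chern form.

\subsection{Extended moduli spaces}

Let $U\subset\g$ be the set of conjugates of those $\xi\in\mathrm{Lie}(T)$ with $|\alpha(\xi)|<1$ for all roots. The exponential map embeds $U$ as an open subset of $G$.

\begin{defi}
Let $\Sigma'$ be an oriented surface of genus $g$ with one boundary circle, containing the base point. Its extended moduli space is the open subset
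\[
N_g=\Big\{(A_1,B_1,\ldots,A_g,B_g):\ \prod_j[A_j,B_j]\in\exp U\Big\}
\]
of $\Hom(\pi_1\Sigma',G)=G^{2g}$. Let $\Phi\colon N_g\to U$ be the logarithm of $\prod_j[A_j,B_j]$. This is a proper map.
\end{defi}

We will use the following known facts. For (a) see \cite{Jef,Hue,AMM}. Part (b) is the computation of the canonical bundle in \cite{MeW}, restricted to the cross-section at the origin. Part (c) follows from the formula for fusion products in \cite{AMM}; see also \cite{MW,Bai}.

\begin{prop}\label{prop:known}
\begin{enumerate}[(a)]
\item $N_g$ carries a symplectic form $\omega_N$ for which the conjugation action of $\Gb$ has moment map $\Phi$. Diffeomorphisms of $\Sigma'$ fixing the boundary act by equivariant symplectomorphisms.
\item The class $[\omega_N]$ is integral, and $c_1(N_g)=2\hv[\omega_N]$.
\item If $H$ is a handlebody bounded by the closed surface, then $\Hom(\pi_1H,G)\cong G^g$ is an invariant Lagrangian contained in $\Phi^{-1}(0)$. If $L\subset N_k$ is such a Lagrangian, then $\omega_N$ restricts on each of $N_g\times L$ and $L\times N_g\subset N_{g+k}$ to the pullback of the form of $N_g$.
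\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:P}
For $g\geq2$, the manifold $N_g$ is connected and simply connected. It carries a $\Gb$-equivariant line bundle $\Pcal$ with an invariant connection of curvature $\omega_N$, and $\det TN_g\cong\Pcal^{2\hv}$ equivariantly.
\end{lemma}

\begin{proof}
The set $G\setminus\exp U$ consists of singular elements, and is a finite union of submanifolds of codimension at least 3. The product of commutators is a submersion at points with finite stabilizer \cite{Gol}. The other points are conjugate into $K^{2g}$, for $K$ the centralizer of a circle, so they have codimension at least $(2g-1)\dim G/K\geq6$. Thus the complement of $N_g$ in $G^{2g}$ has codimension at least 3, which gives the first claim.

Let $\Pcal$ be the prequantum bundle. The moment map lifts the action of $G$ to it. The center acts by a character, which is trivial because the trivial representation is fixed by all of $G$. Finally, give $\det TN_g$ an invariant connection of curvature $2\hv\omega_N$. On a simply connected manifold, a line bundle with connection is determined by its curvature. The resulting isomorphism with $\Pcal^{2\hv}$ is equivariant, since $G$ has no nontrivial characters.
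\end{proof}

\subsection{The wonderful compactification}\label{ssec:wonderful}

Let $X$ be the wonderful compactification of $\Gb_\cc$. We recall its properties from \cite{DP} and \cite[Sec.~6.1]{BK}.
\begin{itemize}
\item It is a smooth projective $\Gb_\cc\times\Gb_\cc$-variety, and $X\setminus\Gb_\cc$ is a union of smooth invariant divisors $X_1,\ldots,X_r$ with normal crossings.
\item One has $\det TX\cong\bigotimes_i\Ocal(X_i)^{n_i+1}$. A class $\sum a_i[X_i]$ is K\"ahler if $\sum a_i\alpha_i$ is regular dominant.
\item At a fixed point of $\Tb\times\Tb$, the left factor acts on the lines $\Ocal(X_i)$ with weights $\pm w\alpha_i$, where the sign and the Weyl group element $w$ do not depend on $i$.
\item For the left action of $\Gb$, the stabilizer of any point is conjugate to the intersection in $\Tb$ of the kernels of some simple roots.
\end{itemize}

\begin{lemma}\label{lem:epsilon}
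There are real numbers $\varepsilon_1,\ldots,\varepsilon_r$ such that:
\begin{enumerate}[(a)]
\item $1,\varepsilon_1,\ldots,\varepsilon_r$ are linearly independent over $\qq$,
\item $\varepsilon_i>1$ for all $i$, except that $\frac12<\varepsilon_1<1$ in type $A$,
\item with $a_i=(n_i+\varepsilon_i)/2\hv$, the element $\xi_0=\sum a_i\alpha_i$ is regular dominant and $(\theta,\xi_0)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing of $2\rho+\sum\alpha_i$ with a simple coroot is at least $2+2-3$. So $\xi_0$ is regular dominant when all $\varepsilon_i$ are close to $1$. Since $(2\rho,\theta)=2\hv-2$, the inequality in (c) reads
\[
\sum_i\varepsilon_i(\alpha_i,\theta)<2.
\]
Outside type $A$, the affine node of the extended Dynkin diagram has exactly one neighbor $\alpha_j$, and $(\alpha_j,\theta)=1$ because $\theta$ is long. We can then take all $\varepsilon_i$ slightly above $1$. In type $A$, we have $\sum(\alpha_i,\theta)=2$ and $(\alpha_1,\theta)>0$. We take $\varepsilon_1$ slightly below $1$, and the others above $1$ and much closer to it. These conditions are open, so (a) can be arranged.
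\end{proof}

We fix such numbers, and a $\Gb\times\Gb$-invariant K\"ahler form $\omega_X$ in the class $\sum a_i[X_i]$. Let $\mu$ be the moment map of the left action. The moment polytope of $\Tb$ is the convex hull of points of the form $\pm w\xi_0$. By Lemma~\ref{lem:epsilon}(c), it follows that $\mu(X)$ is a compact subset of $U$.

\subsection{The cut}

\begin{defi}
Let $\widehat Z_g=\{\Phi+\mu=0\}\subset N_g\times X$, and $Z_g=\widehat Z_g/\Gb$. Let $D_i\subset Z_g$ be the subset coming from $X_i$, and set
\[
D=\bigcup_iD_i,\qquad Z_g^\circ=Z_g\setminus D.
\]
The right action on $X$ induces an action of $\Gb$ on $Z_g$.
\end{defi}

If $\gamma$ is a unitary map with eigenvalues $e^{2\pi i\vartheta_j}$, where $0\leq\vartheta_j<1$, we write $\age(\gamma)=\sum\vartheta_j$.

\begin{prop}\label{prop:cut}
There is an integer $g_0\geq2$ such that, for $g\geq g_0$:
\begin{enumerate}[(a)]
\item $(Z_g,\omega)$ is a compact symplectic orbifold, the $D_i$ are symplectic suborbifolds with normal crossings, and $Z_g^\circ$ has trivial isotropy,
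\item in type $A$, $Z_g$ is a manifold,
\item each nontrivial element of an isotropy group has age at least 2 on the tangent space.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\widehat Z_g$ is compact because $\Phi$ is proper. Suppose that $(x,y)\in\widehat Z_g$ is fixed by a circle, generated by a cocharacter $\eta\neq0$ of $\Tb$. Up to sign, $(\Phi(x),\eta)$ is the weight of the circle on $\Pcal_x$, so it is an integer. The component of the fixed locus through $y$ contains a fixed point of $\Tb\times\Tb$. Therefore
\[
(\mu(y),\eta)=\pm\sum_ia_i\,(w\alpha_i)(\eta),
\]
and the integers $(w\alpha_i)(\eta)$ are not all zero. This number is irrational by Lemma~\ref{lem:epsilon}(a), which contradicts $\Phi(x)+\mu(y)=0$.

So all stabilizers are finite. Hence $0$ is a regular value of the moment map, on $N_g\times X$ and on each $N_g\times\bigcap_{i\in I}X_i$. The action is free over $\Gb_\cc$, and (a) follows.

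Now let $\gamma\neq1$ fix $(x,y)$. After conjugating, the stabilizer of $y$ is an intersection of kernels of simple roots in $\Tb$. Let $R$ be the set of roots that are trivial on $\gamma$, and let $T_R\subset\Tb$ be the intersection of their kernels. Then $T_R$ contains $\gamma$ and fixes $y$. The entries of $x$ lie in the centralizer in $G$ of a lift of $\gamma$. This centralizer is connected because $G$ is simply connected, and its root system is $R$. So $T_R$ fixes $x$ as well, and must be finite.

In type $A$ every group $T_R$ is connected, which proves (b). In general, let $d$ be the largest order of a finite group of the form $T_R$. It depends only on $G$. As real representations of $\gamma$,
\[
T_{[x,y]}Z_g\oplus\g\oplus\g\cong\g^{2g}\oplus T_yX.
\]
The subspace of $\g$ fixed by $\gamma$ has codimension at least 2. So $\gamma$ has at least $2(g-1)$ nontrivial complex eigenvalues on $T_{[x,y]}Z_g$, and $\age(\gamma)\geq2(g-1)/d$. We take $g_0=d+1$.
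\end{proof}

From now on, every space $Z_g$ has $g\geq g_0$.

The point $1\in X$ is fixed by the diagonal subgroup, so both moment maps vanish there. Its orbit $\Gb\subset X$ is therefore Lagrangian, and has an invariant neighborhood isomorphic to a disc bundle in $T^*\Gb$. Since $(N_g\times T^*\Gb)/\!\!/\Gb=N_g$, for small $\delta>0$ we get an equivariant symplectic embedding
\[
\Wcal=\{|\Phi|\leq\delta\}\hookrightarrow Z_g^\circ.
\]
In this way we view the handlebody Lagrangians as submanifolds of $Z_g^\circ$.

\subsection{Correspondences and line bundles}

Let $C_N\subset N_{g+k}$ be one of the submanifolds $N_g\times L$ or $L\times N_g$ of Proposition~\ref{prop:known}(c). Its projection to $N_g$ commutes with $\Phi$ and with the action. So it induces a coisotropic suborbifold $C\subset Z'=Z_{g+k}$ and a fibration
\[
\pi\colon C\to Z=Z_g
\]
with fiber $L$. The form $\omega'$ of $Z'$ satisfies $\omega'|_C=\pi^*\omega$.

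\begin{defi}
The graph $\Lambda\subset Z^-\times Z'$ of $\pi$ is called a \emph{compression correspondence}.
\end{defi}

In orbifold charts, $\pi$ lifts to a submersion $\widetilde\pi$, with Lagrangian graph $\widetilde\Lambda$. The preimage of $\Lambda$ is the union of the sheets $(\gamma,1)\widetilde\Lambda$, for $\gamma$ in the local group of $Z$. These are disjoint over $Z^\circ$, and the intersection
\begin{equation}\label{eq:sheets}
\widetilde\Lambda\cap(\gamma,1)\widetilde\Lambda\cong\widetilde\pi^{-1}(\mathrm{Fix}\,\gamma)
\end{equation}
is clean.

The bundles $\Pcal$ and $\Ocal(X_i)$ descend to orbifold line bundles $\Pcal$ and $\Ocal_i$ on $Z$. The canonical sections descend to sections $\sigma_i$ of $\Ocal_i$, vanishing transversely along $D_i$. By Lemma~\ref{lem:P},
\begin{equation}\label{eq:det}
\det TZ\cong\Pcal^{2\hv}\otimes\bigotimes_i\Ocal_i^{n_i+1}.
\end{equation}
The tangent planes of a Lagrangian define a unit section of the square of the determinant bundle. Given a connection, we call the connection form of this section the \emph{phase form}.

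\begin{prop}\label{prop:bundles}
There are invariant unitary connections on $\Pcal$ and $\Ocal_i$, with curvatures $F$ and $\tau_i$, such that $\sigma_i/|\sigma_i|$ is parallel over $\Wcal$, and
\begin{equation}\label{eq:forms}
\omega=F+\sum_ia_i\tau_i,\qquad c=2\hv F+\sum_i(n_i+1)\tau_i,
\end{equation}
where $c$ is the curvature of $\det TZ$. For a compression correspondence, they can be chosen so that the bundles, connections and sections of $Z'$ restrict on $C$ to the pullbacks of those of $Z$, and the phase form of $\Lambda$ is exact.
\end{prop}

\begin{proof}
On $X$, choose invariant connections on the $\Ocal(X_i)$ for which the normalized sections are parallel on the neighborhood of $\Gb$ used above. The weighted sum of their curvatures is $\omega_X-d\lambda$, for an invariant 1-form $\lambda$. Add $\lambda$ to the connection of $\Pcal$ over $N_g\times X$. The first identity then holds upstairs.

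To descend an invariant connection, one subtracts the pairing of its moment map with a principal connection on $\widehat Z\to Z$. The weighted sum of these moment maps is $\Phi+\mu$, which vanishes on $\widehat Z$. So the corrections cancel in the first identity. Each of them vanishes over $\Wcal$, where the $\Ocal(X_i)$ have invariant parallel sections. The second identity is \eqref{eq:det}.

Since $C_N$ is simply connected, the two prequantum bundles are equivariantly isomorphic over it, with their connections. Choose the principal connection of $Z'$ to extend the pullback of that of $Z$. Then everything agrees along $C$. The isomorphism of squared determinant bundles given by $T\Lambda$ differs from the one given by \eqref{eq:det} by an invariant function $C_N\to S^1$. This function has an invariant logarithm, which descends to a primitive of the phase form.
\end{proof}

\section{Compactness}

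\subsection{Geometric setting}\label{ssec:setting}

An invariant compatible almost complex structure on $N_g$, together with the complex structure of $X$, descends to an invariant compatible structure on $Z_g$.

\begin{defi}
A pair $(H,J)$ on $Z_g$ is \emph{admissible} if the function $H$ is supported in $\Wcal$, and $J$ is a compatible almost complex structure that agrees outside $\Wcal$ with one obtained in this way.
\end{defi}

For such a $J$, the derivative $\nabla\sigma_i$ is complex linear along $D_i$. So every $J$-holomorphic map $u$ satisfies
\begin{equation}\label{eq:similarity}
|\nabla^{0,1}(\sigma_i\circ u)|\leq \mathrm{const}\cdot|du|\,|\sigma_i\circ u|.
\end{equation}

We will use three domains $S$, with coordinate $s+it$:
\begin{itemize}
\item the strip $\rr\times[0,1]$,
\item the strip, divided into two patches by a vertical seam,
\item the strip $\rr\times[0,2]$ slit along $[0,\infty)\times\{1\}$, divided into three patches by the two seams $\{0\}\times[0,1]$ and $\{0\}\times[1,2]$.
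\end{itemize}
We call the endpoints of the seams \emph{corners}.

\begin{assumption}
Each patch is labelled by some $Z_g$, and each boundary arc by a closed simply connected Lagrangian in the interior of $\Wcal$. Each seam is labelled by a compression correspondence, with $Z'$ on its left. At each corner, the conditions that meet there intersect cleanly, along a connected manifold.

The patches carry admissible pairs $(H,J)$ depending smoothly on the point of the domain, with $H'|_C=H\circ\pi$ along the seams. On the ends they are independent of $s$, with nondegenerate chords.
\end{assumption}

A \emph{solution} is a finite energy map $u$ \emph{into the manifolds $Z_g^\circ$} that satisfies the boundary and seam conditions, and the equation
\[
\partial_su+J(\partial_tu-X_H)=0.
\]
As in \cite{LL}, corners are treated as Morse--Bott ends with unconstrained limits. We also allow the data to vary in a family that is compact up to breaking, such as the families of Section~\ref{sec:module}. The \emph{dimension} of a moduli space is the index plus the dimension of the family, minus one for translation-invariant data.

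By Proposition~\ref{prop:bundles}, the pullbacks of $\Pcal$, $\Ocal_i$ and $\sigma_i$ glue across the seams. In the third domain, the two coisotropics will meet only in the interior of $\Wcal$. The principal connection plays no role there, so we can arrange compatibility with both.

The phase forms of all boundary and seam conditions are exact. So the Chern--Weil formula for the Maslov index takes the form
\begin{equation}\label{eq:index}
\ind u=2\int u^*c+b_-(x)-b_+(y),
\end{equation}
where $b_-$ and $b_+$ are real functions of the incoming chord $x$ and of the outgoing chord or chords $y$. These terms cancel under concatenation.

The section $\sigma_i\circ u$ has no zeros, and its direction is parallel along the boundary and the chords. So $\int u^*\tau_i=0$, and \eqref{eq:forms} gives
\begin{equation}\label{eq:monotone}
\ind u=4\hv E(u)+\beta_-(x)-\beta_+(y).
\end{equation}
Here $E$ is the topological energy, and $\beta_\pm$ differ from $b_\pm$ by Hamiltonian terms. In particular, a bound on the index gives a bound on the energy.

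Solutions satisfy the usual mean value inequality, with constants that are uniform up to $D$. Indeed, by \cite{Weh} it follows from pointwise differential inequalities for the energy density, in the interior and on the boundary. After folding along the seams, these inequalities hold in each of finitely many orbifold charts, and on each of finitely many sheets of $\Lambda$.

\subsection{Punctured solutions}

\begin{defi}
A \emph{punctured solution} is a finite energy solution $v$, with values in the $Z_g^\circ$, on the complement of a finite subset of $S$.
\end{defi}

Near a puncture we use a holomorphic coordinate $z$ centered at it. If the puncture lies on a seam, we take $z$ real on the seam.

\begin{lemma}\label{lem:puncture}
A punctured solution extends continuously to a map into the $Z_g$. If the value at a puncture is not in $D$, the singularity is removable; this is always the case on $\partial S$. Otherwise the puncture has a monodromy $\gamma$, in an isotropy group, and contact orders $m_i\geq0$, with the following properties.
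\begin{enumerate}[(a)]
\item The rotation number of $\sigma_i\circ v$ around $|z|=\epsilon$, relative to parallel transport, tends to $m_i$ as $\epsilon\to0$.
\item If $\gamma=1$, then $v$ lifts to a smooth solution in a chart, and $m_i\in\zz$ is the vanishing order of $\sigma_i\circ v$.
\item If $\gamma\neq1$, then the puncture is a Morse--Bott end. When its limit is left free, it adds a term $-2\age(\gamma)$ to the right side of \eqref{eq:index}, after replacing $\gamma$ by its inverse if necessary.
\end{enumerate}
\end{lemma}

We call the puncture \emph{twisted} if $\gamma\neq1$.

\begin{proof}
At a seam, fold $v$ to a punctured half-disc in $Z^-\times Z'$ with boundary on $\Lambda$. By the mean value inequality, the lengths of the circles or arcs $v(|z|=\epsilon)$ tend to zero. For a puncture on $\partial S$ these arcs stay near a Lagrangian in $\Wcal$, and the standard results in manifolds apply.

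In the other cases each circle or arc lifts to a chart. The lift is a short path from a point $p$ to $\gamma p$, or from $\widetilde\Lambda$ to $(\gamma,1)\widetilde\Lambda$. The graph of $\gamma$ meets the diagonal cleanly, and \eqref{eq:sheets} is clean. So the path has a local symplectic action, independent of the chart, which is bounded by a constant times the square of its length. The usual differential inequality now shows that the energy of $\{|z|<\epsilon\}$ is bounded by a positive power of $\epsilon$. Hence $v$ converges, stays in one chart, and has $dv\in L^p$ for some $p>2$. If $\gamma=1$, removal of singularities applies to the lift.

Suppose that the limit is in $D$, so that $H=0$ nearby. In a trivialization over the chart, $\sigma_i\circ v$ is a bounded function on the punctured disc, continuous across the seam, and multivalued by a root of unity. Some power of it is single-valued. By \eqref{eq:similarity} and the Carleman similarity principle, $\sigma_i\circ v$ is $z^{m_i}$ times a continuous nonvanishing function, with $m_i\geq0$. This proves (a) and (b).

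For an interior puncture, (c) is the orbifold Riemann--Roch formula \cite{CR}. On a seam, the correction to the index is minus the sum of the angles in $[0,\pi)$ between $T\widetilde\Lambda$ and $(\gamma,1)T\widetilde\Lambda$, divided by $\pi$. Deform the compatible complex structure on $TZ'$. The sum varies continuously, because the intersection of the two planes is fixed. It is also determined modulo integers by $\det\gamma$, so it is constant. We can therefore assume that $TZ'=TZ\oplus W$ as complex spaces, and that $T\widetilde\Lambda$ is the sum of the diagonal and a Lagrangian in $W$. Then $W$ contributes nothing, and unfolding the other summand gives an interior puncture with monodromy $\gamma$.
\end{proof}

We fill in the punctures whose values are not in $D$. For each remaining puncture $z$, let $p(z)=1$ if it lies on a seam and $p(z)=2$ otherwise. Set
\begin{equation}\label{eq:vdim}
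\vdim v=\ind v+\sum_zp(z)-2\sum_{z\text{ untwisted}}\ \sum_im_i(z).
\end{equation}

\begin{prop}\label{prop:transversality}
Suppose that one of the following variations of the data, supported in $\Wcal$, is allowed:
\begin{enumerate}[(i)]
\item the data on the strip are translation-invariant, and $J_t$ varies,
\item $H$ varies freely on a neighborhood of a boundary point of each patch,
\item $H$ is independent of $s$, and $J$ varies freely on a neighborhood of a boundary point of the left patch.
\end{enumerate}
Then for generic data, each punctured solution $v$ lies in a transversely cut out moduli space, of dimension $\vdim v$ plus the dimension of the family. In cases (i) and (iii) we exclude the stationary solutions, for which $\partial_sv=0$.
\end{prop}

\begin{proof}
There are countably many choices for the homotopy class, the monodromies, and the contact orders at untwisted punctures. We fix one, let the punctures move, and work with lifts to charts near them.

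Fix $j\geq0$, and consider sections that near each untwisted puncture have the form $z^j\zeta$, with $\zeta\in W^{1,p}$ and $\zeta(0)=0$. We claim that the universal linearized operator maps these, together with the variations of the data, onto the forms of class $z^jL^p$. Conjugation by $z^j$ gives a real Cauchy--Riemann operator with bounded term of order zero. It has the same seam condition, since $z$ is real on the seam. So the operator is Fredholm, and an element $\eta$ of the cokernel solves the adjoint equation away from the punctures.

Points near $\partial S$ are mapped into $\Wcal$. In case (ii), $\eta$ thus vanishes on an open subset of each patch, and hence everywhere by unique continuation. In case (i) the same follows from the density of regular points \cite{FHS}. The proof of density takes place near a line of constant $t$, which can be chosen to avoid the punctures. It ends with unique continuation, which holds on the complement of a finite set.

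In case (iii) the left patch is not stationary. Otherwise the right patches would agree with chords along the seams, and would be stationary too. So $\eta$ vanishes on the left patch. Since $\pi$ is a submersion, test sections on a right patch can take arbitrary values on the seam. Thus $\eta$ vanishes on the seam, and then on that patch. This proves the claim.

We now impose the contact orders one degree at a time, following \cite{CM}. Suppose that the locus in the universal moduli space where each $\sigma_i\circ v$ vanishes to order at least $\min(j,m_i)$ is a submanifold. On this locus, for each untwisted puncture and each $i$ with $m_i>j$, the similarity principle gives
\[
\sigma_i\circ v=e_iz^j+o(|z|^j),\qquad e_i\in\cc.
\]
The vanishing order exceeds $j$ exactly when $e_i=0$.

Choose a smooth section $\nu$, supported near the puncture and satisfying the seam condition, with prescribed values of the $\nabla_{\nu(0)}\sigma_i$. This is possible because $\pi$ is a submersion and the $D_i$ have normal crossings. The linearized operator sends $z^j\nu$ to a form of size $O(|z|^j)$. By the claim, we can correct it to a tangent vector $z^j(\nu+\zeta)$ of the universal moduli space, with $\zeta(0)=0$. This vector is tangent to our locus. It changes the $e_i$ by the prescribed amounts, and does not change the coefficients at the other punctures. So the $e_i$ form a submersion, and each has a zero set of codimension two. Induction on $j$ and the Sard--Smale theorem conclude the proof.
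\end{proof}

We call the data \emph{regular} if this conclusion holds on every stratum of the family, for every family into which it breaks, and for the data on the ends. In case (iii) we also require the stationary solutions to be transversely cut out.

\subsection{Absence of bubbling}

\begin{theo}\label{th:compactness}
For regular data, every sequence of solutions in a moduli space of dimension at most one has a subsequence that converges, without bubbling, to a possibly broken solution in the $Z_g^\circ$.
\end{theo}

\begin{proof}
Let $u_n$ be the sequence. Its energy is bounded by \eqref{eq:monotone}. By the mean value inequality, a subsequence has locally bounded derivatives away from finitely many \emph{bubble points}, at each of which a positive amount of energy concentrates. These may include corners.

Away from the bubble points, small discs are mapped into charts. The maps lift, since they take values where the isotropy is trivial, and each arc of a seam lifts to a single sheet of $\Lambda$. So the lifts converge smoothly along a subsequence. We do the same for translates along the ends. Long pieces of small energy stay near chords, which lie in $\Wcal$, so the usual analysis of breaking applies to them. We obtain finitely many components $v$, each with finitely many bubble points.

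Away from its bubble points, a component $v$ avoids $D$. Indeed, $\sigma_i\circ v$ is nonzero on the boundary. By \eqref{eq:similarity}, its zeros are therefore isolated and of positive multiplicity, including those on a seam. Such zeros cannot occur in a uniform limit of nowhere vanishing sections. So $v$ is a punctured solution.

\emph{Local degrees.} Let $z$ be a bubble point, with $\epsilon$-neighborhood $B_\epsilon$. For $\eta$ one of the forms $\omega$, $F$, $\tau_i$, $c$, pass to a subsequence and set
\[
\eta(z)=\lim_{\epsilon\to0}\ \lim_{n\to\infty}\int_{B_\epsilon}u_n^*\eta.
\]
Write $A=\omega(z)>0$ and $k=F(z)$. Let $\gamma$ and $m_i$ be as in Lemma~\ref{lem:puncture}, with $\gamma=1$ and $m_i=0$ if $v(z)\notin D$.

The section $\sigma_i\circ u_n$ has no zeros, and its direction is parallel along $\partial S$. Stokes' theorem and Lemma~\ref{lem:puncture}(a) give $\tau_i(z)=-m_i$. By \eqref{eq:forms}, we have $A=k-\sum a_im_i$, and
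\begin{equation}\label{eq:local}
c(z)=2\hv k-\sum_i(n_i+1)m_i=2\hv A+\sum_i(\varepsilon_i-1)m_i.
\end{equation}
If $\gamma=1$, then $k$ is an integer. Indeed, modulo integers it is the limit of the holonomy of $\Pcal$ around $v(\partial B_\epsilon)$, and these loops lift to closed loops that shrink to a point. For $z\in\partial S$ one argues in the same way with arcs, using that $\Pcal$ is flat with trivial holonomy on the Lagrangians and that the clean intersections at corners are connected.

\emph{The cost of a bubble point.} By \eqref{eq:index} and Lemma~\ref{lem:puncture}(c),
\[
\ind u_n=\sum_v\ind v+\sum_z\big(2c(z)+2\age(\gamma_z)\big).
\]
Comparing with \eqref{eq:vdim}, we can write
\begin{equation}\label{eq:loss}
\ind u_n=\sum_v\vdim v+\sum_z\ell(z),
\end{equation}
where $\ell(z)$ is given in the three cases below. We show that $\ell(z)\geq2$ in each.

\emph{Case 1: $v(z)\notin D$.} Here $k=A$ is a positive integer, and $\ell(z)=2c(z)=4\hv k\geq8$.

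\emph{Case 2: $z$ is twisted.} Here $\ell(z)=2c(z)+2\age(\gamma)-p(z)$. By Proposition~\ref{prop:cut}, $G$ is not of type $A$ and $\age(\gamma)\geq2$. So all $\varepsilon_i>1$, and \eqref{eq:local} gives $c(z)>0$. Hence $\ell(z)>2$.

\emph{Case 3: $z$ is untwisted and $v(z)\in D$.} Here $\ell(z)=2q-p(z)$, where
\[
q=c(z)+\sum_im_i=2\hv k-\sum_in_im_i=2\hv A+\sum_i\varepsilon_im_i.
\]
The middle expression shows that $q$ is an integer. The $m_i$ are nonnegative integers, not all zero. By Lemma~\ref{lem:epsilon}(b), the last expression shows that $q>1$, unless $G=SU(N)$ and $m=(1,0,\ldots,0)$. In that case $q=2Nk-(N-1)$ is still positive, so $k\geq1$ and $q\geq N+1$. Thus $q\geq2$ always, and $\ell(z)\geq2$.

\emph{Conclusion.} Suppose first that the data are translation-invariant and that all components are stationary. Then all bubble points fall under Case 1. Since $\ind u_n\leq2$, there are none.

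Otherwise, discard the stationary components with translation-invariant data, which have index zero, and add the parameters to both sides of \eqref{eq:loss}. The dimension of the original moduli space is then at least $\sum_z\ell(z)$ plus the dimensions of the moduli spaces containing the remaining components. By regularity the latter are nonnegative. So $\sum_z\ell(z)\leq1$, and again there is no bubble point. As we saw, the limit then avoids $D$.
\end{proof}

The moduli spaces of dimension at most one thus stay in a compact subset of the manifolds $Z_g^\circ$, where the standard gluing theorems apply. Those of dimension zero are finite, and those of dimension one are compactified by once-broken solutions.

\section{The $A_\infty$-module structure}\label{sec:module}

\subsection{The Floer complex}

Let $Y=H_0\cup_\Sigma H_1$ be a splitting of genus $g\geq g_0$. Remove a disc from $\Sigma$, and let $L_j=\Hom(\pi_1H_j,G)\subset Z_g^\circ$. Choose a regular admissible Floer datum $\Fcal=(H_t,J_t)$.

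\begin{defi}
Let $CSI(Y;G)$ be the vector space generated by the chords of $H_t$ from $L_0$ to $L_1$. Its differential $\mu^{0|1}$ counts solutions of index one on the strip, modulo translation.
\end{defi}

By Theorem~\ref{th:compactness}, this is a chain complex. Over $Z_g^\circ$, formula \eqref{eq:det} identifies the squared determinant bundle with $\Pcal^{4\hv}$. Since the $L_j$ are simply connected, this gives a relative $\zz/4\hv$-grading \cite{Sei00}.

\subsection{Hybrid trees}

We recall the construction of \cite[Sec.~3.2 and 4.1]{Caz24}, with one modification that turns its equations into smooth continuation equations.

Fix a Morse function on $\Gb$, and regular perturbations of its gradient on trees. The operations $\mu^n$ of $CM_*(\Gb)$ count rigid trees of flow lines in which, at each vertex, the outgoing value is the ordered product of the incoming values.

For critical points $\underline a=(a_1,\ldots,a_n)$, let $\Rcal(\underline a)$ be the space of the following objects. One has a metric tree $\mathsf T$ with $n+1$ leaves, in which the path from the last leaf to the root is identified with $\rr$, up to translation. The other edges carry flow lines in $\Gb$ coming from $\underline a$, subject to the product condition at the vertices off this path. The vertices on the path have positions $s_1\leq\cdots\leq s_l$, and the flow lines arriving at $s_j$ have an ordered product $k_j\in\Gb$.

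The space $\Rcal(\underline a)$ has dimension $\sum|a_i|+n-1$. Its chambers are glued in pairs along the walls where an edge has length zero. It is compact up to two kinds of breaking: a flow line in $\Gb$ breaks, or some $s_{j+1}-s_j$ tends to infinity.

Choose smooth paths $P_{\mathsf T}(s)$ of admissible data, equal to $\Fcal$ at distance at least one from all the $s_j$. In \cite{Caz24} one counts strips that jump by $k_j$ at $s_j$. After acting on each piece by a group element, such a strip solves a continuation equation, with datum $(k_l\cdots k_{j+1})_*P_{\mathsf T}(s)$ on the $j$-th interval of $\rr\setminus\{s_1,\ldots,s_l\}$, for $0\leq j\leq l$. We smooth out the jumps of this datum. Let $\chi_j$ be the convolution of the indicator function of the $j$-th interval with a fixed nonnegative bump function of integral one, supported in $(-\frac12,\frac12)$. Set
\begin{equation}\label{eq:average}
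\Fcal(s)=\sum_{j=0}^l\chi_j(s)\,(k_l\cdots k_{j+1})_*P_{\mathsf T}(s).
\end{equation}
To average almost complex structures, we average the metrics $\omega(\cdot,J\cdot)$ and take the polar decomposition.

The datum \eqref{eq:average} is admissible, since admissible data are invariant outside $\Wcal$. It depends smoothly on the $s_j$ and $k_j$. When $s_j=s_{j+1}$, it depends on $k_j$ and $k_{j+1}$ only through their product. When $s_{j+1}-s_j$ is large, it is a concatenation of two such data, with the left one moved by $k_l\cdots k_{j+1}$. For $s\ll0$ it equals $(k_l\cdots k_1)_*\Fcal$, whose chords we identify with those of $\Fcal$ by the action.

We choose the $P_{\mathsf T}$ by induction on $n$, converging to the earlier choices as edges become long, as in \cite[Sec.~9]{Sei08}. On $(s_l+\frac12,s_l+1)$ the Hamiltonian in \eqref{eq:average} can be varied freely. So Proposition~\ref{prop:transversality}(ii) provides regular choices.

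\begin{defi}
For $n\geq1$, the coefficient of $y$ in $\mu^{n|1}(a_1,\ldots,a_n,x)$ is the number of rigid pairs consisting of a point of $\Rcal(\underline a)$ and a solution for \eqref{eq:average} from $k_l\cdots k_1\cdot x$ to $y$.
\end{defi}

\begin{prop}\label{prop:module}
The maps $\mu^{n|1}$ make $CSI(Y;G)$ an $A_\infty$-module over $CM_*(\Gb)$.
\end{prop}

\begin{proof}
By Theorem~\ref{th:compactness}, the counts are finite, and one-dimensional moduli spaces end only at once-broken configurations. Breaking in $\Gb$ gives the terms of the $A_\infty$-relation whose inner operation belongs to $CM_*(\Gb)$. Breaking of the strip gives the compositions of two module operations. Here we use that the action identifies the solutions for a datum with the solutions for any of its translates by $\Gb$.
\end{proof}

\section{Topological invariance}

\subsection{Morphisms of modules}

Consider two modules $CSI'$ and $CSI$ as above. Suppose that we are given a chain map $\varphi^{0|1}\colon CSI'\to CSI$, defined by regular data, of one of two kinds. It counts either continuation strips, or strips with a vertical seam labelled by a compression correspondence.

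\begin{prop}\label{prop:morphism}
The map $\varphi^{0|1}$ extends to a morphism of $A_\infty$-modules.
\end{prop}

\begin{proof}
Add to the parameters of $\Rcal(\underline a)$ a position $s_0\in\rr$, at which the continuation or the seam is placed. Choose paths $P_{\mathsf T,s_0}(s)$, with values in data for $Z'$ to the left of $s_0$ and for $Z$ to its right, and apply \eqref{eq:average} on each side. Both $C$ and $\pi$ are equivariant, so averaging preserves the condition $H'|_C=H\circ\pi$. The equation therefore varies smoothly as $s_0$ crosses the $s_j$.

Choose the paths inductively. When the strip breaks, the piece containing $s_0$ should carry the earlier choices for $\varphi$. The pieces to its left and right should carry the data of $CSI'$ and $CSI$ respectively. The Hamiltonian can be varied freely on an interval to the left of all the marked positions, and on one to their right. So regular choices exist.

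Let $\varphi^{n|1}$ count the rigid solutions. By Theorem~\ref{th:compactness}, the ends of the one-dimensional spaces come from breaking to the left of $s_0$, breaking to its right, and breaking in $\Gb$. Hence
\begin{align*}
0={}&\sum\varphi(a_1,\ldots,a_i,\mu'(a_{i+1},\ldots,a_n,x))\\
&+\sum\mu(a_1,\ldots,a_i,\varphi(a_{i+1},\ldots,a_n,x))\\
&+\sum\varphi(a_1,\ldots,\mu^{j-i+1}(a_i,\ldots,a_j),\ldots,a_n,x),
\end{align*}
which is the equation for a morphism.
\end{proof}

Over a field, a morphism of $A_\infty$-modules is a homotopy equivalence as soon as its first term is a quasi-isomorphism. Any two admissible Floer data are joined by a path of admissible data. By Theorem~\ref{th:compactness}, the usual homotopies show that the continuation maps of this path and of its reverse are homotopy inverse. So, for a fixed splitting, the homotopy type of the module is independent of the perturbations.

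\subsection{Stabilization}

Stabilize the splitting next to the removed disc. In $N_{g+1}\subset G^{2g}\times G\times G$, the new Lagrangians are
\[
L_0'=L_0\times G\times\{1\},\qquad L_1'=L_1\times\{1\}\times G.
\]
Let $\Lambda$ be the compression correspondence given by $C_N=N_g\times G\times\{1\}$. Then $L_0'=\pi^{-1}(L_0)$, while $L_1'$ is transverse to $C$ and $\pi$ maps $L_1'\cap C$ diffeomorphically to $L_1$.

\begin{prop}\label{prop:stabilization}
The modules defined by $(L_0',L_1')$ and by $(L_0,L_1)$ are homotopy equivalent.
\end{prop}

\begin{proof}
Choose $H_t'$ with $H_t'|_C=H_t\circ\pi$. Its flow preserves $C$ and covers the flow of $H_t$. So its time-one map sends $L_0'$ to $\phi_H^1(L_0)\times G\times\{1\}$. This meets $L_1'$ transversely, in the set
\[
(\phi_H^1(L_0)\cap L_1)\times\{(1,1)\}.
\]
The two complexes thus have the same generators.

Consider strips with a vertical seam labelled by $\Lambda$. The left patch has boundary on $L_0',L_1'$ and Hamiltonian $H_t'$. The right patch has boundary on $L_0,L_1$ and Hamiltonian $H_t$. The intersections at the two corners are clean, and are copies of $L_0'$ and $L_1$.

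Each generator gives a stationary solution. We check that it is regular of index zero. Using the Hamiltonian flows we may assume that it is constant, at a point $(x,1,1)$, and that $H=H'=0$. An element of the kernel of the linearized operator has zero energy by Stokes' theorem, so it vanishes.

The commutator map has zero derivative at $(1,1)$, so the tangent space splits symplectically as $T_xN_g\oplus(\g\oplus\g)$. To compute the index, deform the complex structures to split ones. In the first summand the seam disappears, and we get a strip with constant transverse boundary conditions. The second summand lives on the left patch. Its boundary condition is $\g\oplus0$ on the lower side and on the seam, and $0\oplus\g$ on the upper side. This is again conformally a strip with constant transverse boundary conditions. Both have index zero.

By Proposition~\ref{prop:transversality}(iii), generic almost complex structures are regular. By Theorem~\ref{th:compactness}, counting solutions of index zero gives a chain map $\varphi^{0|1}$. Formula \eqref{eq:monotone}, applied to the stationary solutions, shows that $\beta_-=\beta_+$; call this function $\beta$. Any other solution has positive energy. If it has index zero and goes from $x$ to $y$, then $\beta(y)>\beta(x)$. So $\varphi^{0|1}$ is triangular with respect to $\beta$, with ones on the diagonal, and is an isomorphism. Proposition~\ref{prop:morphism} extends it to a homotopy equivalence of modules.
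\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only independence of the splitting remains. An orientation-preserving diffeomorphism between two splittings can be isotoped to match the removed discs. By Proposition~\ref{prop:known}(a), it then induces an equivariant symplectomorphism of the spaces $Z_g$. This preserves the divisors, the Lagrangians and the class of admissible data, so it identifies the modules. By the Reidemeister--Singer theorem, any two splittings of $Y$ have isotopic stabilizations. Stabilizing keeps the genus at least $g_0$, so Proposition~\ref{prop:stabilization} applies at each step.
\end{proof}

\section{Properties and examples}

\subsection{Connected sums}

For $SU(2)$, the K\"unneth formula is due to Cazassus \cite{Caz16}. We give a direct argument that avoids surfaces of small genus.

\begin{proof}[Proof of Theorem~\ref{th:properties}(a)]
Let $L_0,L_1\subset N_g$ and $M_0,M_1\subset N_{g'}$ come from splittings of $Y$ and $Y'$. The connected sum corresponds to $L_0\times M_0$ and $L_1\times M_1$. Consider the compression correspondences given by
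\[
C_N^-=L_0\times N_{g'},\qquad C_N^+=N_g\times M_1.
\]
Move $L_1$ and $M_0$ by small Hamiltonian isotopies to $\widetilde L_1$ and $\widetilde M_0$, transverse to $L_0$ and $M_1$ respectively. Pulling back the Hamiltonians to $C_N^\pm$ and extending them shows that $L_0\times\widetilde M_0$ and $\widetilde L_1\times M_1$ are Hamiltonian isotopic to the original Lagrangians. They meet transversely, in $(L_0\cap\widetilde L_1)\times(\widetilde M_0\cap M_1)$.

We use the third domain of Section~\ref{ssec:setting}, with zero Hamiltonians. The left patch maps to $Z_{g+g'}$, with boundary on these two Lagrangians. The lower right patch maps to $(Z_{g'};\widetilde M_0,M_1)$ and is attached by $C^-$. The upper right patch maps to $(Z_g;L_0,\widetilde L_1)$ and is attached by $C^+$. The three corners have clean intersections $L_0\times\widetilde M_0$, $L_0\times M_1$ and $\widetilde L_1\times M_1$.

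At a constant solution, write the tangent space of $N_{g+g'}$ as $V\oplus V'$. Its form is $\omega_V+\omega_{V'}$ plus a cross term, which vanishes when one argument lies in $TL_0$ or in $TM_1$. Every form of this shape is nondegenerate. Indeed, pairing with $TL_0$ and $TM_1$ shows that a null vector lies in $TL_0\oplus TM_1$, where the cross term plays no role. So we can scale the cross term to zero without changing the index. The problem then splits into two strips with constant transverse boundary conditions. As before, constant solutions have index zero and trivial kernel.

By Proposition~\ref{prop:transversality}(iii) and Theorem~\ref{th:compactness}, we obtain a chain map
\[
CSI(Y\#Y';G)\to CSI(Y;G)\otimes CSI(Y';G).
\]
By \eqref{eq:monotone} it is triangular with ones on the diagonal, so it is an isomorphism.
\end{proof}

\subsection{Representation varieties}

\begin{proof}[Proof of Theorem~\ref{th:properties}(b) and (c)]
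Up to sign, the Euler characteristic is the intersection number of $L_0$ and $L_1$ in $G^{2g}$. This is the degree of the map $L_0=G^g\to G^g$ given by the attaching words of the discs of $H_1$. Let $Q$ be the matrix of exponent sums of these words. It presents $H_1(Y;\zz)$. By \cite{GR} the degree is $(\det Q)^r$, which proves (b).

The hypothesis of (c) says that $L_0$ and $L_1$ intersect cleanly, along $\Hom(\pi_1Y,G)$. By \eqref{eq:monotone}, the complex lifts to a $\zz$-graded complex over $\ff[q^{\pm1}]$, filtered by action, where $q$ has degree $4\hv$ and area one. Take a small perturbation modelled on a Morse function on the intersection. By Po\'zniak's theorem \cite{Poz}, the part of the differential of small energy computes the homology of the intersection.

After cancelling this part, we obtain a homotopy equivalent complex on
\begin{equation}\label{eq:model}
H_*(\Hom(\pi_1Y,G);\ff)\otimes\ff[q^{\pm1}],
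\end{equation}
with a degree shift for each component. Its differential strictly changes the action level. This proves (c).
\end{proof}

\begin{exam}
We get $HSI(S^3;G)=\ff$ for all $G$. Suppose that $G$ is $SU(N)$ or $Sp(N)$, and that $Y$ is a lens space with fundamental group of order $p$. Then $\Hom(\pi_1Y,G)$ is a union of conjugacy classes whose homology lies in even degrees. Its Euler characteristic is the number of points fixed by $T$, which is $p^r$. The two bounds of Theorem~\ref{th:properties} agree, and $\dim HSI(Y;G)=p^r$.
\end{exam}

\begin{exam}
Exceptional groups behave differently. One has
\[
\Hom(\pi_1\rr P^3,G_2)=\{1\}\sqcup G_2/SO(4),
\]
and the second component has mod 2 Poincar\'e polynomial $1+t^2+t^3+t^4+t^5+t^6+t^8$ \cite[Sec.~17]{BH}. In \eqref{eq:model}, a term of the differential from this component to itself would involve a nonzero power of $q$. This is impossible, since $q$ has degree 16. So every term starts or ends at the isolated point, and the two kinds cannot both occur because the differential squares to zero. The differential thus has rank at most one, and
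\[
\dim HSI(\rr P^3;G_2)\geq6>4=|H_1(\rr P^3;\zz)|^2.
\]
In particular, the invariant for $G$ is not in general the $r$-th tensor power of the invariant for $SU(2)$.
\end{exam}

\end{document}
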